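# Enriched presheaves without size restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ordinary locally small category has a locally small category of presheaves only if it is essentially small. We show that this constraint is not intrinsic to non-thin category theory. There is a non-thin, complete and cocomplete, symmetric monoidal closed category over which the presheaf construction may be iterated indefinitely, starting from the base itself. In particular, this answers a question of Arkor and McDermott. We then characterise the large enriched categories that admit presheaves, and deduce enriched forms of the Freyd–Street theorem. Finally, we show that iteration is impossible over a non-thin locally presentable base and that, under a mild condition on the base, it is incompatible with exactness.

## 1. Introduction

Many constructions in category theory pass through a category of presheaves. For instance, the algebras for a monad form a pullback of the presheaves on its Kleisli category [Lin69]. Arkor and McDermott extend this description to relative monads, in any exact virtual equipment in which the relevant presheaf objects exist [AM25, Theorem 7.14].

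The existence of presheaf objects is a serious hypothesis. By a theorem of Foltz [Fol79] and of Freyd and Street [FS95], if $A$ and $[A^{\mathrm{op}},\mathbf{Set}]$ are both locally small, then $A$ is essentially small. Thus the presheaf construction $\mathcal P$ may be applied to a nonempty small category once, but not twice. This is why Yoneda structures carry a class of admissible morphisms [SW78], and why enriched category theory resorts to enlarging the universe [Kel82, §3.11] or to small presheaves [DL07, AM26].

The difficulty disappears when the base of enrichment $\mathbb V$ is a complete lattice, and one might expect thin bases to be the only exception. Call a $\mathbb V$-category $A$ *Morita-small* if $\mathcal PA$ exists and is equivalent to $\mathcal PA'$ for some small $A'$. It is asked in [AM25, Remark 8.6] whether, over any non-thin base, $\mathcal PA$ can exist without $A$ being Morita-small. Our main result is that much more is possible.

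**Theorem (2.9).** *Let $\mathbb D$ be the category of dual pairs of vector spaces over a field. There is a class of $\mathbb D$-categories that contains $\mathbb D$ and is closed under opposites and under the formation of the $\mathbb D$-category of all presheaves. Thus*
$$\mathbb D,\quad \mathcal P\mathbb D,\quad \mathcal P\mathcal P\mathbb D,\quad\dots$$
*are all $\mathbb D$-categories. None is Morita-small, yet all $\mathbb D$-valued ends and coends indexed by them exist.*

We thereby obtain an equipment of enriched categories that is not locally thin, and in which every object admits a presheaf object. Moreover, free monads and colimits of monads on $\mathbb D$ exist without any assumption of rank (Proposition 2.13).

Our second aim is to delimit this phenomenon.

- A large $\mathbb V$-category admits presheaves exactly when each presheaf is an epimorphic image of a small presheaf (Theorem 3.3).
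- For a wide class of bases, the Freyd–Street theorem holds exactly when no monoid in $\mathbb V$ has a proper epimorphic ideal (Theorem 4.2). It therefore holds over toposes, abelian categories and $\mathbf{Cat}$, and fails over Banach spaces. By a different argument, it holds over posets (Theorem 4.5).
- No non-thin locally presentable base admits presheaves on itself (Theorem 5.1). Furthermore, over the usual bases and over $\mathbb D$, unrestricted presheaves cannot be combined with exactness (Corollary 5.5).

### 1.1. Presheaves and traces

Over $\mathbb D$, the operators of finite rank are dense in each hom-space. A natural transformation between presheaves on $\mathbb D$ is therefore determined by its component at the ground field, and so $\mathcal P\mathbb D$ exists.

To continue, we need a form of density that is inherited by $\mathcal P$. Density says that a functional on endomorphisms has trace zero whenever the operator it induces is zero. We ask instead that the trace be zero whenever the operator is *nilpotent*. Passing to presheaves replaces an operator $\beta\alpha$ by $\alpha\beta$, which does not affect nilpotence.

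### 1.2. Outline of the paper

In §2 we prove the iteration theorem and give some applications. In §3 we characterise the existence of presheaf categories over a general base. We use this in §4 to study the Freyd–Street theorem, and in §5 to identify obstructions to iteration.

**Remark 1.1.** Functors determined by their values on the ground field are a classical topic in the theory of Banach spaces [CLM79]. The formulation of approximation properties by traces is due to Grothendieck [Gro55], and the exchange of $\alpha\beta$ with $\beta\alpha$ is used as in Tate's theory of traces [Tat68]. The spanned presheaves below are an enriched form of Freyd's *petty* functors [Fre69] (cf. [DL07, CL26]). Size restrictions may also be evaded by working internally to the effective topos [Hyl88]; our setting is classical.

**Remark 1.2.** We do not determine whether a non-thin cartesian closed base can admit presheaves on itself, nor whether the hypothesis on copowers in Theorem 5.4 is necessary. The criterion of Theorem 4.2 is not claimed for arbitrary bases.

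### 1.3. Notation

Fix an inaccessible cardinal $\theta$, to which *small* refers. A *cosmos* $(\mathbb V,\otimes,I,[-,-])$ will mean a symmetric monoidal closed category that is locally small, well-powered, and has small limits and colimits. A cosmos has (strong epi, mono) factorisations, which we call *images*. Each functor $X\otimes-$ preserves colimits, epimorphisms and strong epimorphisms. We write $S\cdot I$ for the copower of $I$ by a small set $S$. Throughout, $\mathbb V$ is a cosmos.

A $\mathbb V$-category may have any set of objects. It is *moderate* if it has at most $\theta$ objects, in which case we list them in a $\theta$-sequence, allowing repetition, and denote by $G_\alpha$ the set of the first $\alpha$.

A $\mathbb V$-category $A$ *admits presheaves* if the end
$$\mathcal PA(p,q)=\int_a[p(a),q(a)]$$
exists in $\mathbb V$ for all $\mathbb V$-functors $p,q\colon A^{\mathrm{op}}\to\mathbb V$. Whether or not it does, presheaves form an ordinary category in which small limits, small colimits, tensors and images are pointwise. We write $y_a=A(-,a)$, and denote the action of a presheaf on elements by $x\cdot f$.

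## 2. The iteration theorem and its applications

### 2.1. Spanning sets

For a small set $G$ of objects of $A$ and a presheaf $p$, consider the counit
$$\varepsilon\colon L_Gp=\int^{g\in G}A(-,g)\otimes p(g)\longrightarrow p.$$
It is invertible at each object of $G$.

**Definition 2.1.** $G$ *spans* $p$ if $\varepsilon$ is pointwise an epimorphism, and *strongly spans* $p$ if $\varepsilon$ is pointwise a strong epimorphism. It *(strongly) spans* $A$ if it (strongly) spans every presheaf on $A$. The *trace ideal* $J_G(a)\rightarrowtail A(a,a)$ is the image of the composition morphism $\coprod_{g\in G}A(a,g)\otimes A(g,a)\to A(a,a)$.

If $G$ spans $p$, then morphisms out of $p$ are determined by their components at $G$.

**Lemma 2.2.** *$G$ spans $A$ if and only if each $J_G(a)\to A(a,a)$ is an epimorphism, and strongly spans $A$ if and only if each is invertible.*

*Proof.* For necessity, evaluate the counit for $y_a$ at $a$. For sufficiency, observe that the action $A(a,a)\otimes p(a)\to p(a)$ is a split epimorphism. The composite
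$$\coprod_gA(a,g)\otimes A(g,a)\otimes p(a)\to A(a,a)\otimes p(a)\to p(a)$$
is therefore a (strong) epimorphism, and it factors through $\varepsilon_a$. ∎

**Lemma 2.3.** *If a small set $G$ spans $p$, then $\mathcal PA(p,q)$ exists for every $q$, and may be computed as an end over a small set of objects.*

*Proof.* For small $S\supseteq G$, let $E_S=\int_{s\in S}[p(s),q(s)]$. A morphism $X\to E_S$ is a natural family $X\otimes p(s)\to q(s)$. Such a family is determined by its components at $G$, so $E_S\to E_G$ is monic.

By well-poweredness, only a small set of subobjects of $E_G$ arise in this way. Choose a set $S$ for each, and let $S_0$ be their union. Then $E_S\to E_{S_0}$ is invertible for every small $S\supseteq S_0$. Thus each natural family over $S_0$ extends uniquely to $A$, and $E_{S_0}$ is the required end. ∎

**Corollary 2.4.** *If a small set $G$ spans $A$, then $A$ admits presheaves, and every $\mathbb V$-functor $H\colon A^{\mathrm{op}}\otimes A\to\mathbb V$ has an end.*

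*Proof.* The first claim is immediate. By Lemma 2.2, $G\times G$ spans $A\otimes A^{\mathrm{op}}$. The end of $H$ is the hom-object from $A(-,-)$ to $H$ in $\mathcal P(A\otimes A^{\mathrm{op}})$. ∎

The following is a form of the classical Morita theorem on trace ideals.

**Lemma 2.5.** *$A$ is Morita-small if and only if it is strongly spanned by a small set.*

*Proof.* Suppose that $G$ strongly spans $A$. The two projections from the kernel pair of $\varepsilon\colon L_Gp\to p$ agree on $G$, and are therefore equal. Hence $\varepsilon$ is monic, and so invertible. Left Kan extension $\mathcal PG\to\mathcal PA$ is thus essentially surjective as well as fully faithful.

Conversely, suppose that $\mathcal PA\simeq\mathcal PA'$ with $A'$ small. Then the category of presheaves on $A$ is well-powered. For each $p$, the union argument of Lemma 2.3 shows that there is a largest subobject among the images of the $L_Gp\to p$. It contains the image for $G=\{a\}$ for every $a$, and so is $p$ itself.

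Hence a single small set $G$ strongly spans all the presheaves corresponding to representables on $A'$. The presheaves strongly spanned by $G$ are closed under tensors and small colimits, and so exhaust $\mathcal PA$. ∎

### 2.2. The iteration theorem

Fix a small field $k$. A *dual pair* is a small $k$-vector space $X$, together with a space of linear maps $X\to k$ that separates points. We call these maps the *functionals* on $X$. A morphism is a linear map along which functionals pull back to functionals.

Dual pairs form a $*$-autonomous category $\mathbb D$, the category of separated extensional Chu spaces [Bar96]. We use the following description.

- The unit is $k$. The hom $[X,Y]$ is the space of morphisms, with functionals spanned by the maps $f\mapsto\varphi(fx)$, for $x\in X$ and $\varphi$ a functional on $Y$. We write $X^*=[X,k]$, so that $X\cong X^{**}$.
- Small limits are formed as for vector spaces, with functionals spanned by those pulled back along the projections. Small colimits exist by duality.
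- The monomorphisms are the injections, so $\mathbb D$ is well-powered. A morphism is an epimorphism exactly when no nonzero functional vanishes on its image.

Thus $\mathbb D$ is a non-thin cosmos.

A *pivot* in a $\mathbb D$-category $A$ is an object $o$ such that $A(o,o)=k$ and, for each $a$, composition induces an isomorphism $A(a,o)\cong A(o,a)^*$ in $\mathbb D$. The functionals on $A(a,o)$ are then precisely the maps $r\mapsto r\circ s$, for unique $s\colon o\to a$. Hence every functional $\lambda$ on $A(a,a)$ determines a linear operator $\lambda^\sharp$ on $A(o,a)$ by
$$r\circ\lambda^\sharp(s)=\lambda(s\circ r)\qquad(s\colon o\to a,\ \ r\colon a\to o).\tag{1}$$

**Definition 2.6.** A *Lidskii category* is a $\mathbb D$-category with finite direct sums and a pivot, such that, for every object $a$ and every functional $\lambda$ on $A(a,a)$,
$$\lambda^\sharp\text{ is nilpotent}\implies\lambda(1_a)=0.$$

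The name alludes to Lidskii's theorem that the trace of a trace class operator is the sum of its eigenvalues.

**Lemma 2.7.**

1. *$\mathbb D$ is a Lidskii category with pivot $k$.*
2. *The opposite of a Lidskii category is a Lidskii category.*
3. *A Lidskii category is spanned by its pivot.*

*Proof.* (1) A functional on $[X,X]$ is a finite sum $\lambda(f)=\sum_i\varphi_i(fx_i)$. Then $\lambda^\sharp(x)=\sum_i\varphi_i(x)x_i$ has finite rank and trace $\lambda(1_X)$. A nilpotent operator of finite rank has trace zero.

(2) The notion of pivot is self-dual, since $X\cong X^{**}$. The operator $\lambda^\flat$ associated to $\lambda$ in $A^{\mathrm{op}}$ satisfies $\lambda^\flat(r)\circ s=r\circ\lambda^\sharp(s)$. Since the pairing is nondegenerate, $\lambda^\flat$ is nilpotent exactly when $\lambda^\sharp$ is.

(3) Let $\lambda$ be a functional on $A(a,a)$ vanishing on every $s\circ r$. For each $f\colon a\to a$, the functional $\lambda_f=\lambda(f\circ-)$ also vanishes on every $s\circ r$, so that $\lambda_f^\sharp=0$. Therefore $\lambda(f)=\lambda_f(1_a)=0$. The claim follows from Lemma 2.2. ∎

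**Proposition 2.8.** *If $A$ is a Lidskii category with pivot $o$, then $\mathcal PA$ exists and is a Lidskii category with pivot $y_o$.*

*Proof.* $\mathcal PA$ exists by Lemma 2.7 and Corollary 2.4, and it has pointwise direct sums. By the Yoneda lemma, $\mathcal PA(y_o,p)\cong p(o)$. We write $\bar w\colon y_o\to p$ for the transformation $r\mapsto w\cdot r$ corresponding to $w\in p(o)$.

Since $y_o\cong A(o,-)^*$, the Yoneda lemma also gives
$$\mathcal PA(p,y_o)\cong\int_a[p(a),A(o,a)^*]\cong\int_a[A(o,a),p(a)^*]\cong p(o)^*.$$
This isomorphism sends $R$ to $R_o$, and $R\circ\bar w=R_o(w)$. Hence $y_o$ is a pivot.

Let $\Lambda$ be a functional on $\mathcal PA(p,p)$. By Lemma 2.3 and the description of limits in $\mathbb D$, it is a finite sum $\Lambda(T)=\sum_i\varphi_i(T_{a_i}x_i)$. Put $a=\bigoplus_ia_i$. Since $p$ preserves direct sums, we may write
$$\Lambda(T)=\varphi(T_ax)$$
for a single element $x\in p(a)$ and a single functional $\varphi$ on $p(a)$.

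Because $p$ is a $\mathbb D$-functor, $\lambda(f)=\varphi(x\cdot f)$ is a functional on $A(a,a)$. Likewise, $r\mapsto\varphi(w\cdot r)$ is a functional on $A(a,o)$ for each $w\in p(o)$. We may therefore define linear maps
$$\alpha\colon A(o,a)\to p(o),\qquad \alpha(s)=x\cdot s,$$
$$\beta\colon p(o)\to A(o,a),\qquad r\circ\beta(w)=\varphi(w\cdot r).$$

For $s\colon o\to a$ and $r\colon a\to o$, we have
$$\lambda(s\circ r)=\varphi((x\cdot s)\cdot r)=r\circ\beta\alpha(s).$$
For $w\in p(o)$ and $R\colon p\to y_o$, naturality of $R$ gives
$$\Lambda(\bar w\circ R)=\varphi(w\cdot R_a(x))=R_a(x)\circ\beta(w)=R_o(x\cdot\beta(w))=R_o(\alpha\beta(w)).$$
By (1), these equations say that $\lambda^\sharp=\beta\alpha$ and $\Lambda^\sharp=\alpha\beta$.

If $(\alpha\beta)^n=0$, then $(\beta\alpha)^{n+1}=0$. In this case $\Lambda(1_p)=\varphi(x)=\lambda(1_a)=0$, as required. ∎

**Theorem 2.9 (Iteration theorem).** *Let $\mathcal L$ be the class comprising the unit $\mathbb D$-category and the Lidskii categories.*

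1. *Every $A\in\mathcal L$ admits presheaves, and both $\mathcal PA$ and $A^{\mathrm{op}}$ lie in $\mathcal L$.*
2. *For $A\in\mathcal L$, every $\mathbb D$-functor $A^{\mathrm{op}}\otimes A\to\mathbb D$ has an end and a coend.*
3. *For each $n\ge0$, the $\mathbb D$-category $\mathcal P^n\mathbb D$ lies in $\mathcal L$ and is not Morita-small.*

*Proof.* The presheaf category of the unit $\mathbb D$-category is $\mathbb D$, so (1) follows from Lemma 2.7 and Proposition 2.8. In (2), ends exist by Corollary 2.4, and coends are obtained from ends by the duality $(-)^*$.

For (3), observe that $A=\mathcal P^n\mathbb D$ contains $\mathbb D$ as a full subcategory with the same pivot. Given a small set $G$, we may therefore choose $a$ such that $\dim A(o,a)$ is an infinite cardinal $\kappa$ exceeding $\dim A(o,g)$ for every $g\in G$. The endomorphisms of $a$ that act on $A(o,a)$ with rank less than $\kappa$ form a proper subspace of $A(a,a)$. Equipped with the restricted functionals, this subspace is a subobject containing $J_G(a)$. The result follows from Lemmas 2.2 and 2.5. ∎

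### 2.3. Applications

**Example 2.10.** Consider the full sub-virtual equipment of $\mathbb D\text{-}\mathbf{Cat}$ on the class $\mathcal L$. Distributors from $X$ to $A$ correspond to $\mathbb D$-functors $X\to\mathcal PA$, by the proof of [AM25, Proposition 8.5], which uses only the existence of $\mathcal PA$. Thus every object admits a presheaf object. By Theorem 2.9(2), all composites, right lifts and right extensions of distributors exist. This equipment is not locally thin, since the endodistributors of the unit form $\mathbb D$.

**Example 2.11 (The nerve theorem for large domains).** Let $j\colon A\to E$ be a dense $\mathbb V$-functor and let $T$ be a $j$-monad. The formal nerve theorem [AM25, Theorem 7.14], applied in $\mathbb V\text{-}\mathbf{Cat}$, states that
$$\mathbf{Alg}(T)\cong E\times_{\mathcal PA}\mathcal P(\mathbf{Kl}(T))$$
whenever $A$ and $\mathbf{Kl}(T)$ admit presheaves. If $G$ spans $A$, then it spans $\mathbf{Kl}(T)$, because $A\to\mathbf{Kl}(T)$ is the identity on objects. The theorem therefore applies to every $A\in\mathcal L$. In particular, for every $\mathbb D$-monad on $\mathbb D$, Linton's square is a pullback of $\mathbb D$-categories, with no change of universe.

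A base that admits presheaves on itself need not be additive, and may contain $\mathbf{Set}$.

**Example 2.12.** Let $\mathbb T$ be the category of zero-dimensional Hausdorff spaces, and give $[X,Y]$ the topology of pointwise convergence. It is reflective in the closed category of spaces under the tensor product of separate continuity, and is stable under each $[X,-]$. Hence it is a cosmos by Day's reflection theorem [Day72]. It contains $\mathbf{Set}$ as the discrete spaces.

The finite discrete spaces span $\mathbb T$. Indeed, let $f\colon X\to X$ be continuous and let $x_1,\dots,x_n$ be distinct points. Partition $X$ into clopen sets $U_i\ni x_i$. The map sending $U_i$ to $f(x_i)$ factors through a finite discrete space and agrees with $f$ at each $x_i$. Such maps are therefore dense in $[X,X]$, and Lemma 2.2 applies. Thus $\mathbb T$ admits presheaves.

Over $\mathbf{Set}$, neither free monads nor coproducts of monads exist in general [Kel80, AMBL12]. Recall that a monad is an *algebraic colimit* of a diagram $(T_i)$ if its category of algebras is the limit of the $\mathbf{Alg}(T_i)$ over the base.

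**Proposition 2.13.** *Let $\mathbb V$ be $\mathbb D$ or $\mathbb T$. Every $\mathbb V$-endofunctor of $\mathbb V$ generates an algebraically free $\mathbb V$-monad, and every small diagram of $\mathbb V$-monads on $\mathbb V$ has an algebraic colimit.*

*Proof.* Let $G$ be $\{k\}$ or the set of finite ordinals, respectively. Consider a small family of $\mathbb V$-endofunctors $T_i$, morphisms $\xi_i\colon T_iY\to Y$, and a morphism $X\to Y$. Each $t\in T_ig$, for $g\in G$, defines a finitary operation
$$[g,Y]\to Y,\qquad f\mapsto\xi_i(T_i(f)(t)).$$
These operations are continuous, where a dual pair is given the weak topology induced by its functionals into the discrete field $k$.

Let $S$ be the subset (for $\mathbb D$, the linear subspace) generated under these operations by the image of $X$. Let $W$ be its closure, with the structure induced from $Y$. By continuity, $W$ is closed under the operations. Hence the composite
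$$\coprod_g[g,W]\otimes T_ig\to T_iW\to Y$$
factors through $W$. The first morphism is an epimorphism, since $G$ spans $\mathbb V^{\mathrm{op}}$, and $W\to Y$ is a regular monomorphism. Therefore each $\xi_i$ restricts to $W$.

The cardinality of $S$ is bounded independently of $Y$. The morphisms from $W$ to $k$ (respectively, to the discrete space $2$) are determined on $S$. They separate points and determine the structure of $W$. Thus the subalgebras $W$ form a small solution set for $X$.

In either part of the statement, the relevant $\mathbb V$-category of algebras is closed under such subalgebras. Its forgetful functor creates small limits, cotensors, and coequalisers of split pairs. The adjoint functor theorem gives a left adjoint, which is enriched because cotensors are preserved. Monadicity follows from Beck's theorem. ∎

## 3. The existence of presheaf categories

We return to a general cosmos and establish a converse to Lemma 2.3. All our non-existence results rest on the following construction.

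**Lemma 3.1.** *Let $i_\alpha\colon p\to p_\alpha$, for $\alpha<\theta$, be non-invertible split monomorphisms of presheaves on $A$. Suppose that, at each object of $A$, the component of $i_\alpha$ is invertible for all sufficiently large $\alpha$. Then $A$ does not admit presheaves.*

*Proof.* At each object, the wide pushout of the $i_\alpha$ reduces to a small colimit. It therefore exists and is preserved by tensoring, and so defines a presheaf $q$ with coprojections $c_\alpha\colon p_\alpha\to q$.

Choose retractions $r_\alpha$ of the $i_\alpha$. Each $c_\alpha$ is monic: it has a retraction given by the identity on $p_\alpha$ and by $i_\alpha r_\beta$ on $p_\beta$ for $\beta\neq\alpha$. Define $e_\alpha\colon q\to q$ by
$$e_\alpha c_\alpha=c_\alpha i_\alpha r_\alpha,\qquad e_\alpha c_\beta=c_\beta\quad(\beta\ne\alpha).$$
Since $i_\alpha r_\alpha\neq1$, the $e_\alpha$ are pairwise distinct. However, if $\mathcal PA(q,q)$ existed, the endomorphisms of $q$ would form the small set $\mathbb V(I,\mathcal PA(q,q))$. ∎

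**Corollary 3.2.** *Let $q_\alpha\to p$, for $\alpha<\theta$, be morphisms of presheaves on $A$, none of which is an epimorphism. Suppose that, at each object, the component is an epimorphism for all sufficiently large $\alpha$. Then $A$ does not admit presheaves.*

*Proof.* Apply Lemma 3.1 to the first coprojections $p\to p+_{q_\alpha}p$. ∎

**Theorem 3.3.** *Let $A$ be a moderate $\mathbb V$-category.*

1. *$A$ admits presheaves if and only if each presheaf is spanned by some small set.*
2. *Every $\mathbb V$-functor $A^{\mathrm{op}}\otimes A\to\mathbb V$ has an end if and only if $A$ is spanned by a small set.*

*Proof.* Sufficiency is given by Lemma 2.3 and Corollary 2.4. For necessity in (1), suppose that no small set spans $p$, and apply Corollary 3.2 to the counits $L_{G_\alpha}p\to p$.

For necessity in (2), observe that $A\otimes A^{\mathrm{op}}$ admits presheaves, by the Fubini theorem for ends. By (1), the presheaf $A(-,-)$ is spanned by some small set $G\times G$. Thus the morphisms
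$$A(a,g)\otimes A(g,g')\otimes A(g',a)\to A(a,a)\qquad(g,g'\in G)$$
are jointly epimorphic. They factor through $J_G(a)$, so Lemma 2.2 applies. ∎

The two conditions in Theorem 3.3 are not equivalent in general.

**Example 3.4.** Let $\mathbb V$ be the cosmos of suplattices. Begin with the $\mathbb V$-category of relations between the singleton $1$ and the small infinite cardinals $\kappa$. Adjoin to each $\kappa$ a new identity $e_\kappa$, lying just above the diagonal relation $\Delta$:
$$R\le e_\kappa\iff R\subseteq\Delta,\qquad e_\kappa\le R\iff R\supsetneq\Delta.$$
The inclusion of the relations preserves joins, as does its retraction $e_\kappa\mapsto\Delta$. Hence we obtain a $\mathbb V$-category $A$. For $\kappa\notin G$, the ideal $J_G(\kappa)$ omits $e_\kappa$. Since epimorphisms of suplattices are surjective, no small set spans $A$.

Nevertheless, $A$ admits presheaves. Let $p$ be a presheaf, let $\kappa>|p(1)|$, and let $x\in p(\kappa)$. Write $s_i\colon1\to\kappa$ for the $i$th point and $r_i$ for its converse. There are $i\ne j$ with $x\cdot s_i=x\cdot s_j$, whence
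$$x\le x\cdot(\Delta\vee s_jr_i)=x\cdot(\Delta\vee s_ir_i)=x\cdot\Delta\le x.$$
Thus $x=\bigvee_i(x\cdot s_i)\cdot r_i$. So $p$ is spanned by $1$ together with the infinite cardinals $\kappa\le|p(1)|$.

## 4. The enriched Freyd–Street theorem

### 4.1. Rees quotients

An *ideal* of a monoid $M$ in $\mathbb V$ is a subobject $J\rightarrowtail M$ closed under multiplication by $M$ on both sides. It is *epimorphic* if its inclusion is an epimorphism. Its *Rees quotient* is the pushout $M/J=1+_JM$, where $1$ is terminal. If $J$ is epimorphic, then $1\to M/J$ is both epic and split monic, and so is invertible.

**Definition 4.1.** A cosmos is *Rees* if, conversely, every ideal $J\rightarrowtail M$ for which $1\to M/J$ is invertible is epimorphic.

**Theorem 4.2.** *Let $\mathbb V$ be a Rees cosmos. A moderate $\mathbb V$-category admits presheaves if and only if it is spanned by a small set. Furthermore, the following are equivalent.*

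1. *Every moderate $\mathbb V$-category that admits presheaves is Morita-small.*
2. *No monoid in $\mathbb V$ has a proper epimorphic ideal.*

*Proof.* One direction of the first claim is Corollary 2.4. For the other, suppose that no small set spans $A$. For each $\alpha$, choose an object $a$ for which the ideal $J_{G_\alpha}(a)$ is not epimorphic. Let $s_\alpha$ be the image of $L_{G_\alpha}y_a\to y_a$, and put $p_\alpha=1+_{s_\alpha}y_a$.

The split monomorphism $1\to p_\alpha$ is invertible on $G_\alpha$. It is not invertible at $a$, since $p_\alpha(a)=A(a,a)/J_{G_\alpha}(a)$ and $\mathbb V$ is Rees. By Lemma 3.1, $A$ does not admit presheaves.

That (2) implies (1) now follows from Lemmas 2.2 and 2.5.

Conversely, let $J\rightarrowtail M$ be a proper epimorphic ideal. Define a $\mathbb V$-category with $\theta$ objects by
$$A(a,a)=M,\qquad A(a,b)=J\quad(a\neq b),$$
with composition obtained by restricting multiplication. Since $J\otimes J\to M\otimes M\to M$ is an epimorphism, any one object spans $A$, and so $A$ admits presheaves. However, $J_G(a)$ is contained in $J$ whenever $a\notin G$. Hence $A$ is not Morita-small. ∎

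**Example 4.3.** Each of the following is Rees and satisfies the two conditions.

1. Any abelian cosmos, such as modules over a commutative ring, or chain complexes. A monomorphism with zero cokernel is invertible.
2. Any cosmos that is a topos. A pushout along a monomorphism is a pullback, so $M/J\cong1$ implies $J=M$.
3. Any cosmos for which $\mathbb V(I,-)$ preserves pushouts. If $M/J\cong1$, then $\mathbb V(I,J)\to\mathbb V(I,M)$ is surjective, so $J$ contains the unit and $J=M$. Examples are categories, groupoids, pointed sets, and 2-categories with the cartesian or Gray tensor product.

For $\mathbb V=\mathbf{Set}$, we conclude that every object is a retract of one in a small set, which recovers [Fol79, FS95] for moderate categories.

**Example 4.4.** The cosmos of Banach spaces and linear contractions is Rees, as is every additive cosmos: in both cases, a morphism with zero cokernel is an epimorphism. For Banach spaces, the scalars with doubled norm form a proper epimorphic ideal of the unit. For torsion-free abelian groups, so does $2\mathbb Z\subset\mathbb Z$. The question of [AM25, Remark 8.6] therefore has a positive answer even over locally presentable bases.

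### 4.2. Enrichment in posets

The cosmos $\mathbf{Pos}$ is not Rees. For example, in the monoid $\{l<1<u\}$ with $l$ and $u$ left zeros, the ideal $\{l,u\}$ has trivial Rees quotient. We treat this base separately.

**Theorem 4.5.** *Every moderate $\mathbf{Pos}$-category $A$ that admits presheaves is Morita-small.*

*Proof.* We first establish an approximation property.

(∗) *For each presheaf $p$, there is an $\alpha$ such that, for all $a$ and all $x\in p(a)$, there exist $l\le1_a\le u$, each factoring through an object of $G_\alpha$, with $x\cdot l=x=x\cdot u$.*

Suppose not, and choose for each $\alpha$ a pair $(a,x)$ for which this fails. Let $s\subseteq y_a$ comprise the morphisms factoring through $G_\alpha$, with the induced order. Form the pushout $p_\alpha=p+_sy_a$ along $x$. The morphism $p\to p_\alpha$ is invertible on $G_\alpha$, and has a retraction induced by $x$.

If it were invertible at $a$, then $1_a$ and $x$ would be identified in $p_\alpha(a)$. Since $1_a\notin s(a)$, a chain of inequalities from $1_a$ up to $x$ must pass through some $u\in s(a)$ with $1_a\le u$ in $A(a,a)$. Applying the retraction gives $x\le x\cdot u\le x$. A chain from $x$ up to $1_a$ similarly provides $l$, contrary to the choice of $(a,x)$. Thus no $p\to p_\alpha$ is invertible, contradicting Lemma 3.1. This proves (∗).

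*Step 1: for each $b$, the cardinalities of the posets $A(b,a)$ have a small bound.* Apply (∗) to $p=[A(b,-),\{0<1\}]$. Let $\mu$ be a small infinite cardinal bounding $|A(b,g)|$ for $g\in G_\alpha$. Every up-set $U\subseteq A(b,a)$ is generated by $l\circ U$, for the corresponding $l$, and this set has at most $\mu$ elements. Using $u$, the same holds for down-sets.

Thus $A(b,a)$ contains no antichain of size $\mu^+$, and no strictly increasing or decreasing sequence of length $\mu^+$. Compare its order with a well-ordering. The Erdős–Rado theorem $(2^\mu)^+\to(\mu^+)^2_3$ [ER56] then gives $|A(b,a)|\le2^\mu$.

For each $b$, we may therefore label the elements of every $A(b,a)$ injectively by elements of one small set. Write $a\equiv_\beta a'$ if the labelled restrictions of $y_a$ and $y_{a'}$ to $G_\beta$ are equal. This equivalence relation has a small set of classes.

*Step 2: for an unbounded set $C$ of ordinals $\gamma<\theta$, every counit $L_{G_\gamma}y_a\to y_a$ is an order-embedding.* Given $\beta$, let $q$ be the coproduct of the distinct labelled restrictions $y_a|_{G_\beta}$. Apply (∗) to $p(a)=\mathcal PG_\beta(y_a|_{G_\beta},q)$, taking $x$ to be the coprojection. We obtain an ordinal $\beta'$ such that each $a$ has an endomorphism $l$ that factors through $G_{\beta'}$ and satisfies $lt=t$ for every $t\colon g\to a$ with $g\in G_\beta$.

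Let $C$ comprise the limit ordinals closed under $\beta\mapsto\beta'$, and let $\gamma\in C$. Suppose that $[t,r]$ and $[t',r']$ are elements of the coend $(L_{G_\gamma}y_a)(c)$ with $tr\le t'r'$. Choose $l=me$, factoring through $G_\gamma$, that fixes both $t$ and $t'$. Then
$$[t,r]=[m,etr]\le[m,et'r']=[t',r'].$$

*Step 3: gluing the representables.* For $\gamma\in C$, denote by $s_\gamma(a)\subseteq y_a$ the image of the counit. By Step 2, each relation $a\equiv_\gamma a'$ induces an isomorphism $s_\gamma(a)\cong s_\gamma(a')$. These isomorphisms are compatible with composition and with lowering $\gamma$, and are identities when $a=a'$.

Let $p$ be obtained by gluing all the $y_a$ along these isomorphisms. Each $p(c)$ is small: if $c\in G_\gamma$ with $\gamma\in C$, then one representative of each $\equiv_\gamma$-class suffices to cover it. Thus $p$ is a presheaf.

Each $y_a\to p$ is an order-embedding. Indeed, an inequality in $p(c)$ between elements of $A(c,a)$ is witnessed by inequalities in $A(c,a_0),\dots,A(c,a_n)$, where $a_0=a_n=a$, linked by identifications at levels $\gamma_1,\dots,\gamma_n$. If $n\le1$, the inequality already holds in $A(c,a)$. If $n\ge2$, both sides of the inequality in $A(c,a_1)$ lie in $s_{\max(\gamma_1,\gamma_2)}(a_1)$. We may transport it to $a_0$ if $\gamma_1\ge\gamma_2$, and to $a_2$ otherwise. This shortens the chain, and the claim follows by induction.

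Finally, apply (∗) to $p$, taking $x$ to be the image of $1_a$. Since $y_a\to p$ is injective, $l=1_a$. Thus every object is a retract of an object of a single $G_\alpha$, and the result follows from Lemmas 2.2 and 2.5. ∎

## 5. Obstructions to iteration

We conclude by showing that two features of Theorem 2.9 are unavoidable: the base is not locally presentable, and the class $\mathcal L$ does not contain every small $\mathbb D$-category.

Observe first that, if $\mathbb V$ is not thin, then $(-)\cdot I\colon\mathbf{Set}\to\mathbb V$ is faithful. Indeed, distinct morphisms $X\rightrightarrows Y$ give distinct morphisms $I\rightrightarrows[X,Y]$, so the two coprojections into $2\cdot I$ are distinct.

**Theorem 5.1.** *A non-thin locally presentable cosmos, viewed as enriched in itself, does not admit presheaves.*

*Proof.* Let $\lambda<\theta$ be a regular cardinal for which $I$ is $\lambda$-presentable. For $\beta<\lambda$, put $X_\beta=(\{*\}\sqcup[\beta,\lambda))\cdot I$. The maps collapsing $[\beta,\gamma)$ to $*$ make these objects a chain, whose colimit is $I$.

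Let $p_\lambda=\operatorname{colim}_\beta[-,X_\beta]$. The base points induce a morphism $i_\lambda\colon[-,I]\to p_\lambda$, which is split by the comparison $p_\lambda\to[-,I]$.

Each $[Y,-]$ is a right adjoint between locally presentable categories, and so is accessible [AR94, Theorem 1.66]. Hence $i_\lambda$ is invertible at $Y$ for all sufficiently large $\lambda$.

On the other hand, $\mathbb V(I,p_\lambda(X_0))\cong\operatorname{colim}_\beta\mathbb V(X_0,X_\beta)$. By faithfulness, no transition morphism $X_0\to X_\beta$ equals the morphism induced by the constant function at $*$. Hence $i_\lambda$ is not invertible at $X_0$. There are $\theta$ such cardinals $\lambda$, so Lemma 3.1 applies. ∎

**Definition 5.2.** $\mathbb V$ has *tame copowers* if $(-)\cdot I$ preserves the intersection of every small decreasing chain of subsets whose intersection is nonempty.

**Example 5.3.** Every infinitary extensive cosmos has tame copowers, since a morphism into $S\cdot I$ decomposes its domain into fibres. This includes $\mathbf{Set}$, $\mathbf{Pos}$, $\mathbf{Cat}$ and $\mathbb T$. So does every pointed cosmos in which the canonical morphisms $S\cdot I\to I^S$ are monic, since a morphism then factors through $S'\cdot I$ exactly when its components outside $S'$ vanish. This includes modules, Banach spaces, suplattices and $\mathbb D$.

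Let $N$ be the one-object $\mathbb V$-category given by the monoid $\mathbb N\cdot I$. The objects of $\mathcal PN$ are the pairs $(X,\sigma\colon X\to X)$. Our argument is modelled on the Ulm filtration of an abelian group.

**Theorem 5.4.** *If $\mathbb V$ is non-thin and has tame copowers, then $\mathcal PN$ does not admit presheaves.*

*Proof.* Let $U\colon\mathcal PN\to\mathbb V$ be the forgetful $\mathbb V$-functor, on which $\sigma$ is a $\mathbb V$-natural endomorphism. Define a decreasing chain of subfunctors $U_\alpha$, for $\alpha<\theta$, by taking $U_0=U$, letting $U_{\alpha+1}$ be the image of $U_\alpha$ under $\sigma$, and taking intersections at limit ordinals. By well-poweredness, the chain is eventually constant at each object. The eventual values form a subfunctor $U_\infty$.

Put $v=2\cdot I$. Let $p$ and $q_\alpha$ be the respective kernel pairs of the morphisms of presheaves
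$$[U-,v]\to[U_\infty-,v],\qquad[U-,v]\to[U_\alpha-,v].$$
Each inclusion $q_\alpha\to p$ is the equaliser of a pair $p\rightrightarrows[U_\alpha-,v]$, and so is an epimorphism only if it is invertible. At each object, it is invertible for all sufficiently large $\alpha$. By Corollary 3.2, it suffices to show that no $q_\alpha\to p$ is invertible.

Fix $\alpha$. Let $\Gamma$ comprise a point $*$ together with the finite strictly decreasing sequences of ordinals below $\alpha$. The *rank* of a sequence is its last entry, and the empty sequence $\varnothing$ has rank $\alpha$. Let $\sigma$ delete the last entry, with $\sigma(\varnothing)=\sigma(*)=*$.

Denote by $\Gamma_\beta$ the set comprising $*$ and the sequences of rank at least $\beta$. Then $\sigma(\Gamma_\beta)=\Gamma_{\beta+1}$, and $\Gamma_\lambda=\bigcap_{\beta<\lambda}\Gamma_\beta$ at limit ordinals $\lambda$. The functor $(-)\cdot I$ preserves these intersections by assumption. It also preserves images of functions between nonempty sets, as both factors split. Hence
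$$U_\beta(\Gamma\cdot I)=\Gamma_\beta\cdot I\qquad\text{for all }\beta.$$
In particular, $U_\alpha(\Gamma\cdot I)=\{*,\varnothing\}\cdot I$ and $U_\infty(\Gamma\cdot I)=\{*\}\cdot I$.

The zero function and the indicator function of $\{\varnothing\}$ induce two morphisms $\Gamma\cdot I\to v$. They agree on $U_\infty(\Gamma\cdot I)$ but, by faithfulness, not on $U_\alpha(\Gamma\cdot I)$. They therefore define an element of $p(\Gamma\cdot I)$ that does not lie in $q_\alpha(\Gamma\cdot I)$. ∎

The formal nerve theorem assumes both presheaf objects and exactness, and the latter requires every loose-monad to have a collapse [AM25, Definition 5.2]. The equipment $\mathbb V\text{-}\mathbf{Cat}$ has all collapses, while that of Example 2.10 has all presheaf objects. Over the bases just considered, the two cannot be combined.

**Corollary 5.5.** *Let $\mathbb V$ be non-thin with tame copowers. No class of $\mathbb V$-categories admitting presheaves contains the unit $\mathbb V$-category and is closed under both $\mathcal P$ and collapses of loose-monads.*

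*Proof.* $N$ is the collapse of the loose-monad $\mathbb N\cdot I$ on the unit $\mathbb V$-category. Such a class would therefore contain $\mathcal PN$, contradicting Theorem 5.4. ∎
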